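# Nearly Optimal Approximation and Exact Algorithms for Sliding-Window Temporal Vertex Cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Sliding-Window Temporal Vertex Cover with $n$ vertices, lifetime $T$, window length $\Delta$ and maximum snapshot degree $d$. We improve the approximation ratio $2\Delta$ to $(\Delta+3)/2$, and show that every ratio below $(\Delta+2)/2$ is Unique-Games-hard. We improve the ratio $d-1$ to $(1+o(1))\ln d$, which is asymptotically optimal. This answers both parts of a question of Akrida, Mertzios, Spirakis and Zamaraev. We also solve the problem exactly in time $2^{n(\Delta-1)}(nT)^{O(1)}$, and show that SETH excludes time $2^{(1-\varepsilon)n\Delta}(nT)^{O(1)}$ for all large $\Delta$.

## 1. Introduction

A *temporal graph* of lifetime $T$ is a simple graph $G=(V,E)$ with a set $\lambda(e)\subseteq[T]$ of active times for each edge $e$. The *snapshot* at time $t$ consists of the edges active at $t$. Let $n=|V|$, and let $d$ be the largest degree in any snapshot.

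A *window* is a set of $\Delta$ consecutive times in $[T]$. A *demand* is a pair $(e,W)$ of an edge and a window with $\lambda(e)\cap W\neq\emptyset$. A set $X\subseteq V\times[T]$ is a *cover* if it meets $e\times(\lambda(e)\cap W)$ for every demand $(e,W)$.

The problem SW-TVC asks for a smallest cover. It is called $\Delta$-TVC when $\Delta$ is fixed, and TVC when $\Delta=T$. Polynomial time means polynomial in $n$ and $T$.

### Previous results

Akrida, Mertzios, Spirakis and Zamaraev [1] introduced these problems.

**Approximation.** The ratios obtained in [1] include $2\Delta$, $d$ and $\ln n+\ln\Delta+\frac12$. Problem 2 of [1] asks whether ratio $o(\Delta)$ or $o(d)$ is possible. Hamm, Klobas, Mertzios and Spirakis [2] improved $d$ to $d-1$ for $d\ge3$. Heck and Akrida [3] obtained ratio $\Delta-1$ when every snapshot is a star. To my knowledge these are the best published ratios in these parameters (see the review in [3]), and no hardness factor linear in $\Delta$ was known.

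**Exact algorithms.** The algorithm of [1] takes time $O(T\Delta(n+|E|)2^{n(\Delta+1)})$, and that of [2] takes time $T\Delta^{O(|E|)}$. The ETH lower bound of [1] is proved at one fixed value of $\Delta$, where it gives $2^{\Omega(n)}$. It does not exclude time $2^{O(n)}T^{O(1)}$ for all $\Delta$.

### New results

Define
$$\rho(\Delta)=\frac2\Delta\left\lfloor\frac{(\Delta+1)^2}{4}\right\rfloor=\begin{cases}\frac\Delta2+1&\text{if }\Delta\text{ is even},\\[2pt] \frac\Delta2+1+\frac1{2\Delta}&\text{if }\Delta\text{ is odd}.\end{cases}$$
All approximation algorithms below are deterministic and run in polynomial time.

**Theorem 1 (window length).**

(a) SW-TVC can be approximated within $(\Delta+3)/2$. The ratio improves to $\rho(\Delta)$ if $\Delta=T$ or $\Delta=2$, and to $(\Delta+3)/4$ if every snapshot is a star.

(b) Assume the Unique Games Conjecture (UGC). For every fixed $\Delta$ and $\varepsilon>0$, approximating $\Delta$-TVC within $\rho(\Delta)-\varepsilon$ is NP-hard, even when $T=\Delta$.

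(c) Without UGC, approximating $\Delta$-TVC within $(1-1/\sqrt2)\Delta$ is NP-hard for every fixed $\Delta\ge4$.

Under UGC, this determines the approximation threshold of $\Delta$-TVC to within an additive $1/2$ for every $\Delta$. It determines the threshold exactly for $2$-TVC, and for TVC at every fixed lifetime. A proof of UGC was recently announced [5]. Given that result, (b) is unconditional.

**Theorem 2 (degree).** For every rational $\alpha\ge1$, SW-TVC can be approximated within
$$\alpha\left(1+\frac{d}{\exp(\alpha)-1}\right).$$
In particular, it can be approximated within $\ln d+\ln\ln d+1+o(1)$, independently of $\Delta$.

The choice $\alpha=2$ already beats $d-1$ for every $d\ge5$. The leading term $\ln d$ is optimal by known results. Indeed, Set Cover with sets of size at most $d$ is NP-hard to approximate within $\ln d-O(\ln\ln d)$ [8], and the optimum-preserving reduction in [1] turns set size into snapshot degree. So ratio $o(d)$ is achievable, while ratio $o(\Delta)$ is not, unless P = NP.

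**Theorem 3 (exact complexity).**

(a) For $\Delta\ge2$, SW-TVC can be solved in time $2^{n(\Delta-1)}(nT)^{O(1)}$.

(b) Assume SETH. For every $\varepsilon\in(0,1)$ and every sufficiently large fixed $\Delta$, $\Delta$-TVC cannot be solved in time $2^{(1-\varepsilon)n\Delta}(nT)^{O(1)}$.

(c) Assume ETH. There is an absolute constant $c>0$ such that, for every fixed $\Delta$, $\Delta$-TVC cannot be solved in time $2^{cn\Delta}(nT)^{O(1)}$.

**Notation.** Write $y_+=\max\{y,0\}$ and $X_v=\{t:(v,t)\in X\}$. We say that $v$ *selects* the times in $X_v$, and that $v$ *misses* $S$ if $X_v\cap S=\emptyset$.

The approximation algorithms round an optimal solution $x$ of the linear program
$$\min\sum_{v,t}x_{v,t}\quad\text{subject to}\quad x\ge0,\qquad \sum_{t\in\lambda(uv)\cap W}(x_{u,t}+x_{v,t})\ge1\ \text{ for all demands }(uv,W).$$
Its value, denoted LP, is at most the minimum size OPT of a cover.

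## 2. Approximation in terms of the window length

The main tool is the following rounding lemma. Its eviction rule is inspired by the Moore–Hodgson scheduling algorithm [10].

**Lemma 4.** Given rationals $a_1,\dots,a_T\ge0$, one can compute in polynomial time a set $A\subseteq[T]$ such that
$$|A|\le\frac14\sum_t a_t\qquad\text{and}\qquad\sum_{t\in I\setminus A}a_t<|I|+3\quad\text{for every interval }I\subseteq[T].$$

*Proof.* Maintain an initially empty buffer of jobs, each with a remaining size. For $t=1,\dots,T$, do the following.

1. Insert job $t$ with size $a_t$.
2. If the total remaining size is at least $4$, evict one job of largest remaining size and put its index in $A$.
3. Perform one unit of work, stopping early if the buffer empties. Process the jobs in nondecreasing order of remaining size, and remove finished jobs.

An evicted job is at least as large as the newly inserted job. By induction, the total remaining size is therefore less than $4$ after step 2 and less than $3$ after step 3.

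**The interval bound.** Let $I=[i,j]$, and consider the moment just after step 2 of iteration $j$. The jobs in $I\setminus A$ have received at most $j-i$ units of work, and their total remaining size is less than $4$. Their original sizes thus sum to less than $j-i+4=|I|+3$.

**The number of evictions.** Between iterations, let $z<3$ be the total remaining size and $M\le z$ the largest remaining size, with $M=0$ for an empty buffer. Define
$$\chi=\big(\min\{3-M,\ z-1\}\big)_++(z-2)_+ .$$
Three facts follow directly from this definition.

- (F1) If $z\le2$, then $\chi=(z-1)_+$.
- (F2) If $M\le2$, then $\chi\ge(z-1)_+$.
- (F3) If $z>2$, then $\chi\le1+z-M$, with equality if $M>2$.

Consider an iteration that inserts a job of size $a$. Put $\mu=\max\{M,a\}$, and use primes for the values after the iteration. We claim that
$$4\cdot\mathbf 1[\text{a job is evicted}]+z'+\chi'\ \le\ a+z+\chi. \tag{1}$$

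*Suppose a job is evicted.* Then $z+a\ge4$, and the total after step 2 is $R=z+a-\mu\le z$. If $R\le1$, then $z'=\chi'=0$ and (1) holds.

Otherwise $z'=R-1<2$, so (F1) gives $\chi'=(R-2)_+\le(z-2)_+$. Since $\mu\ge M$ and $\mu\ge a\ge4-z$, we also have
$$4+z'-z-a=3-\mu\le\min\{3-M,\ z-1\}.$$
Adding these two inequalities gives (1).

*Suppose no job is evicted.* Then $z+a<4$. If $z+a\le1$, the buffer empties and (1) holds. Otherwise $z'=z+a-1$, and we must show that $\chi'\le1+\chi$. For $z'\le2$ this follows from (F1).

Let $z'>2$. A job of size $\mu$ is processed last, so the other jobs end with total size $(z+a-\mu-1)_+$. By (F3),
$$\chi'\le1+z'-M'\le1+(z+a-\mu-1)_+ .$$
If $M\le2$, the last term is at most $(z-1)_+\le\chi$, by (F2). If $M>2$, then $a<4-z<2$ and $\mu=M$. The last term is then at most $1+z-M=\chi$, by (F3). This proves (1).

The potential $z+\chi$ starts at zero and is never negative. Summing (1) over all iterations gives $4|A|\le\sum_t a_t$. ∎

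### Proof of Theorem 1(a)

Suppose that $X$ satisfies
$$\sum_{t\in W\setminus X_v}x_{v,t}<\frac12\qquad\text{for every vertex }v\text{ and every window }W. \tag{2}$$
Then $X$ is a cover, because an uncovered demand would violate its LP constraint.

**General instances.** For each $v$, apply Lemma 4 with $a_t=2(\Delta+3)x_{v,t}$, and let $X_v$ be the resulting set. The interval bound gives (2), and the size bound gives $|X|\le\frac{\Delta+3}2\,\mathrm{LP}$.

**Star snapshots.** Apply Lemma 4 once, with $a_t=(\Delta+3)\sum_v x_{v,t}$, and select the centre of the snapshot at every time in $A$. In each window, the times outside $A$ carry total LP weight less than $1$. So every demand has an active time in $A$, and the centre at that time covers it. The cost is at most $\frac{\Delta+3}4\,\mathrm{LP}$.

**The case $\Delta=T$.** For each $v$, select times in nonincreasing order of $x_{v,t}$ until (2) holds. Suppose $j\ge1$ times are selected. Then the $T-j+1$ smallest values sum to at least $1/2$, so $\sum_t x_{v,t}\ge T/(2(T-j+1))$. Hence
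$$j\le\frac{2j(T-j+1)}T\sum_t x_{v,t}\le\rho(T)\sum_t x_{v,t}.$$

**The case $\Delta=2$.** Here we use Lovász's threshold rounding for partite hypergraphs (see [9]). Choose $\theta\in(0,1/2)$ uniformly at random. Select $(v,t)$ if $t$ is even and $x_{v,t}\ge\theta$, or if $t$ is odd and $x_{v,t}\ge1/2-\theta$. Then (2) holds, and each pair is selected with probability at most $2x_{v,t}$. The best of the $O(nT)$ possible outcomes has size at most $2\,\mathrm{LP}=\rho(2)\,\mathrm{LP}$. ∎

## 3. Hardness of approximation

A *test* is a triple $(u,v,S)$ consisting of two vertices and a nonempty set of times. A set $X$ *passes* the test if $u$ and $v$ do not both miss $S$.

A TVC instance is a system of tests with at most one test on each pair of distinct vertices. We first remove this restriction. We use the affine plane $\mathbb F_q^2$ for a prime $q$. The $q$ lines of any given slope partition the plane, and two distinct points lie on exactly one line.

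**Lemma 5.** Fix $T$ and $\delta>0$, and let $q\ge T2^T/\delta$ be prime, with $q\ge 2^T$. Consider any system of tests on $V$ with times in $[T]$, where repeated pairs and $u=v$ are allowed. Let $\mathrm{opt}$ be the smallest size of a set passing all tests. One can construct in polynomial time a TVC instance with times in $[T]$ such that
$$\mathrm{opt}-\delta|V|\le\mathrm{OPT}/q^2\le\mathrm{opt}.$$

*Proof.* Assign distinct slopes $\gamma(S)\in\mathbb F_q$ to the sets $S\subseteq[T]$. The vertex set is $V\times\mathbb F_q^2$. For each test $(u,v,S)$ and all distinct points $P,P'$ on a common line of slope $\gamma(S)$, join $(u,P)$ to $(v,P')$ by an edge with label set $S$. Since $P$ and $P'$ determine $S$, this defines a simple temporal graph.

Copying an optimal solution to every layer $V\times\{P\}$ proves the upper bound.

For the lower bound, let $X$ be a cover. Call $(v,P)$ *exceptional* if, for some $S$, it is the only vertex that misses $S$ among the vertices $(v,P')$ with $P'$ on the line of slope $\gamma(S)$ through $P$. There are at most $2^Tq|V|$ exceptional vertices. Let each of them select all times. This adds at most $\delta q^2|V|$ pairs.

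Now every layer passes every test. Indeed, suppose that $(u,P)$ and $(v,P)$ still both miss $S$ for a test $(u,v,S)$. Then $(v,P)$ is not exceptional, so another vertex $(v,P')$ on the relevant line misses $S$ in $X$. The edge from $(u,P)$ to $(v,P')$ is then not covered by $X$, a contradiction. Hence $|X|+\delta q^2|V|\ge q^2\,\mathrm{opt}$. ∎

We use two known long-code reductions. Let $\mathcal C$ be a binary constraint system with variable set $Y$, alphabet $\Sigma$ and constraints $(y,y',R)$, where $R\subseteq\Sigma^2$. Its *$p$-biased long-code graph* $\Gamma_p(\mathcal C)$ has a vertex $(y,F)$ for each $y\in Y$ and $F\subseteq\Sigma$, of weight $p^{|F|}(1-p)^{|\Sigma|-|F|}/|Y|$. The vertices $(y,F)$ and $(y',F')$ are adjacent if some constraint $(y,y',R)$ has $R\cap(F\times F')=\emptyset$.

**Known theorem.** Let $p_0=1/2$ and assume UGC (Khot and Regev [4]), or let $p_0=1-1/\sqrt2$ with no assumption (Khot, Minzer and Safra [6], whose combinatorial hypothesis was proved in [7]). For every $\delta>0$ there are a rational $p\in[p_0-\delta,p_0)$ and an alphabet $\Sigma$ for which it is NP-hard to distinguish the following cases.

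- **Yes:** some assignment $\sigma:Y\to\Sigma$ satisfies all constraints inside a set $Y_0\subseteq Y$ with $|Y_0|\ge(1-\delta)|Y|$.
- **No:** every independent set of $\Gamma_p(\mathcal C)$ has weight at most $\delta$.

### Proof of Theorem 1(b) and (c)

Put $T=\Delta$ and $s=\lfloor(1-p_0)T\rfloor+1\le T$. We place one copy of the long-code graph for each $s$-subset of $[T]$ on a common vertex set. In the Yes case, one cheap solution will cover all the copies at once.

For small $\delta$ we have $(1-p)T\le s$. So there are a finite set $\Lambda$ and a map $\tau:\Lambda\to\{0,1,\dots,T\}$ such that each $t\in[T]$ is the image of exactly a $(1-p)/s$ fraction of $\Lambda$.

Let $V=Y\times\Lambda^\Sigma$. For $f\in\Lambda^\Sigma$ and an $s$-subset $S$ of $[T]$, define
$$F_S(f)=\{a\in\Sigma:\tau(f(a))\notin S\}.$$
For uniformly random $f$, this set contains each $a\in\Sigma$ independently with probability $p$. Create the test $((y,f),(y',f'),S)$ whenever $(y,F_S(f))$ and $(y',F_S(f'))$ are adjacent in $\Gamma_p(\mathcal C)$. The system has polynomial size.

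**Yes case.** For $y\in Y_0$, let $(y,f)$ select the single time $\tau(f(\sigma(y)))$, or nothing if this value is $0$. All other vertices select every time.

Suppose a test $((y,f),(y',f'),S)$ arising from a constraint $(y,y',R)$ fails. Then $y,y'\in Y_0$, and $(\sigma(y),\sigma(y'))$ lies in $R\cap(F_S(f)\times F_S(f'))$. This set is empty by the definition of adjacency, a contradiction. Therefore
$$\mathrm{opt}/|V|\le T(1-p)/s+\delta T.$$

**No case.** Let $X$ pass all tests, and fix $S$. The map $(y,f)\mapsto(y,F_S(f))$ sends the vertices that miss $S$ to an independent set. It also sends the uniform distribution on $V$ to the weights of $\Gamma_p(\mathcal C)$. So at most $\delta|V|$ vertices miss $S$.

Consequently, at least $(1-2^T\delta)|V|$ vertices miss no $s$-subset. Each of them selects at least $T-s+1$ times, so
$$\mathrm{opt}/|V|\ge(1-2^T\delta)(T-s+1).$$

Now apply Lemma 5. As $\delta\to0$, the gap between the two cases tends to
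$$\frac{s(T-s+1)}{(1-p_0)T}.$$
For $p_0=1/2$, this equals $\rho(T)$. For $p_0=1-1/\sqrt2$, it exceeds $p_0T$, because $s>(1-p_0)T$ and $T-s+1\ge p_0T$. ∎

## 4. Approximation in terms of the degree

### Proof of Theorem 2

We use randomized rounding with alteration (see, for example, [11]). The key point is to charge the repairs on an edge to its LP weight, rather than to its number of demands.

Put each pair $(v,t)$ into a set $X_0$ independently with probability $\min\{1,\alpha x_{v,t}\}$. For each edge $e$, let $r_e(X_0)$ be the smallest number of further pairs needed to cover all demands of $e$. Repairing each edge separately gives a cover of size at most
$$\Psi(X_0)=|X_0|+\sum_e r_e(X_0).$$

Let $L_e=\sum_{(v,t)\in e\times\lambda(e)}x_{v,t}$. Each pair $(v,t)$ contributes to at most $d$ of these sums, so $\sum_eL_e\le d\cdot\mathrm{LP}$. We claim that
$$\mathbb E\,r_e(X_0)\le\frac{\alpha L_e}{\exp(\alpha)-1}. \tag{3}$$

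Partition $(0,L_e]$ into left-open segments of lengths $x_{v,t}$, one for each $(v,t)\in e\times\lambda(e)$, in chronological order. The segments belonging to a demand of $e$ form an interval of length at least $1$.

Let $\Pi$ be a Poisson process of rate $\alpha$ on $(0,L_e]$, and select the pairs whose segments meet $\Pi$. These pairs are selected independently, with probabilities $1-\exp(-\alpha x_{v,t})\le\min\{1,\alpha x_{v,t}\}$. Since $r_e$ is nonincreasing under inclusion, it suffices to prove (3) for this selection.

For every $a\in\Pi\cup\{0\}$ and every integer $j\ge1$, add the point $a+j$ if $a+j\le L_e$ and $\Pi\cap(a,a+j]=\emptyset$.

Every interval $(y,y+1]\subseteq(0,L_e]$ now contains a point. Indeed, suppose $\Pi$ avoids it, and let $a$ be the largest element of $\Pi\cup\{0\}$ with $a\le y$. Then the unique point of the form $a+j$ in $(y,y+1]$ was added. So selecting the pairs whose segments contain added points repairs $e$.

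By the Mecke formula, the expected number of added points is
$$\sum_{j=1}^{\lfloor L_e\rfloor}\exp(-\alpha j)\big(1+\alpha(L_e-j)\big)\le\alpha L_e\sum_{j\ge1}\exp(-\alpha j),$$
where the inequality uses $\alpha j\ge1$. This proves (3). Hence
$$\mathbb E\,\Psi\le\alpha\left(1+\frac d{\exp(\alpha)-1}\right)\mathrm{LP}.$$

**Derandomization.** Computing $r_e$ is an interval stabbing problem, solved by the usual greedy rule. Scan the windows from left to right. Whenever a demand is uncovered, select an endpoint of $e$ at its last active time in that window.

The only state of this scan is the latest time at which $e$ was covered. So, under any product distribution for $X_0$, the expectation of $r_e$ can be computed by dynamic programming with $T+1$ states per step. The method of conditional expectations then finds $X_0$ with $\Psi(X_0)\le\mathbb E\,\Psi$ in polynomial time.

For the last assertion of the theorem, take $\alpha$ within $1/d$ of $\ln(1+d\ln d)$. ∎

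## 5. The exact algorithm

### Proof of Theorem 3(a)

We refine the dynamic program of [1] using fast zeta and Möbius transforms (see [12]).

Let $F_i(A_1,\dots,A_{\Delta-1})$ be the smallest size of a set $X\subseteq V\times[i+\Delta-1]$ that covers the demands of the first $i$ windows and selects exactly the vertices $A_j$ at time $i+j$, for each $j$. Then $F_0=\sum_j|A_j|$, and OPT is the smallest value of $F_{T-\Delta+1}$.

Fix $i\ge1$ and a tuple $\mathbf M$ of $\Delta-2$ vertex sets for the interior times of the window $[i,i+\Delta-1]$. We have
$$F_i(\mathbf M,B)=|B|+\min\{F_{i-1}(A,\mathbf M):(A,\mathbf M,B)\text{ covers the demands of this window}\}.$$
It suffices to evaluate this for all $B\subseteq V$ together in time $2^n(nT)^{O(1)}$.

Consider the edges whose demand in this window is not covered by $\mathbf M$. If one of them is active at neither end of the window, all values are infinite. Otherwise, split them into $E_1,E_2,E_3$ according to whether they are active at the first end only, the last end only, or both ends. The condition is that $A$ covers $E_1$, that $B$ covers $E_2$, and that $A\cup B$ covers $E_3$.

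Let $h(C)$ be the indicator that $C$ covers $E_3$. By Möbius inversion, write $h(C)=\sum_{Z\supseteq C}\hat h(Z)$. For $0\le j\le nT$, let $\phi_j(A)$ be the indicator that $A$ covers $E_1$ and $F_{i-1}(A,\mathbf M)=j$. Then
$$N_j(B):=\sum_A\phi_j(A)\,h(A\cup B)=\sum_{Z\supseteq B}\hat h(Z)\sum_{A\subseteq Z}\phi_j(A).$$
Each of the three transforms takes $O(n2^n)$ operations on $O(n)$-bit integers.

Finally, $F_i(\mathbf M,B)=|B|+\min\{j:N_j(B)>0\}$ if $B$ covers $E_2$, and it is infinite otherwise. An optimal cover is recovered by backtracking. ∎

## 6. The running-time lower bounds

**Lemma 6.** Fix $k\ge2$, an even integer $b$ with $\binom b{b/2}\ge k$, and $\Delta$. Put
$$\beta=\left\lfloor\log_2\binom b{b/2}\right\rfloor,\qquad L=\left\lceil\frac{\Delta+1}{b+1}\right\rceil,\qquad D=(L-4)\beta,$$
and suppose $L\ge5$. Then $k$-SAT with $N$ variables and $m$ clauses reduces in polynomial time to the decision version of $\Delta$-TVC with $n=(1+o(1))N/D$ and $T=O(m)$.

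*Proof.* As in Lokshtanov, Marx and Saurabh [13], we carry an assignment through a sequence of rounds and check one clause in each round. Almost every vertex will carry $D$ bits.

**Step 1: turning tests into edges.** Let $J=m(L-3)$. The *guards* are the times $g_j=j(b+1)$ for $-1\le j\le J+L-2$. The timeline runs from the first guard to the last; at the end we shift it to start at $1$. For $0\le j<J$, the *block* $B_j$ consists of the $b$ times strictly between $g_j$ and $g_{j+1}$.

Our tests use two kinds of *admissible* sets $S$. Each has an index and a padded version $\hat S$.

- A singleton $S=\{g_j\}$ has index $j$, and $\hat S=S$.
- A nonempty set $S$ contained in at most $L-2$ consecutive blocks has index $j$ if $B_j$ is the first block it meets. We put $\hat S=S\cup\{g_{j-1},g_{j+L-1}\}$.

Given such tests, let $\lambda(uv)$ be the union of the sets $\hat S$ over all tests on the pair $\{u,v\}$. We will ensure the following.

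> **Separation.** Distinct tests on the same pair have indices differing by at least $2L$.

Since $L(b+1)>\Delta$, no window then meets two padded sets of the same edge. We obtain two properties.

(i) Every cover passes every test.

(ii) If $X$ passes every test, and each test has an endpoint that selects all guards, then $X$ is a cover.

For guard singletons both are clear. Let $S$ be of the second kind, with index $j$. Since $\Delta+1\le L(b+1)\le\Delta+1+b$, we have
$$S\subseteq[g_j,\ g_{j+L-2}]\subseteq[g_{j+L-1}-\Delta,\ g_{j-1}+\Delta]. \tag{4}$$
So the window $[g_{j-1}+1,\ g_{j-1}+\Delta]$ meets $\hat S$ in exactly $S$, which gives (i). A window meeting $\hat S$ either contains one of its two guards or lies strictly between them. In the latter case it contains all of $S$, by (4). This gives (ii).

The *type* of an admissible set $S$ of index $j$ is the pair $(j\bmod 2L,\ S-g_j)$. There are at most $C=2L\cdot2^\Delta$ types, which is a constant. Distinct sets of the same type have indices differing by at least $2L$.

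**Step 2: forcing the shape of a solution.** Let $q\ge C$ be the smallest prime with $q^2-2LCq\ge N/D$. By the prime number theorem, $q^2=(1+o(1))N/D$. Identify the types with distinct slopes in $\mathbb F_q$.

The *main vertices* are the points of $\mathbb F_q^2$. For each type $\gamma$, add a separate set $H_\gamma$ of $2^bbq$ *helpers*. Thus $n=q^2+O(q)=(1+o(1))N/D$.

For a main vertex $v$ and an admissible set $S$ of type $\gamma$, to *require $S$ of $v$* means to add the tests $(v,y,S)$ for all $y\in H_\gamma$.

A *cell* $Z$ is either a block, with quota $r(Z)=b/2$, or a guard singleton, with quota $r(Z)=1$. Its *quota sets* are its subsets of size $|Z|-r(Z)+1$. A vertex selects at least $r(Z)$ times in $Z$ if and only if it misses no quota set of $Z$. For every quota set $S$ of every cell, with $\gamma$ the type of $S$, we do two things:

- require $S$ of every main vertex;
- add the test $(u,v,S)$ for all distinct main vertices $u,v$ on a common line of slope $\gamma$.

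Set the budget to $K=q^2\sum_Zr(Z)$. Call $X$ *canonical* if the helpers select nothing, and each main vertex selects all guards, exactly $b/2$ times in each block, and nothing else. A canonical set has size $K$ and passes all the tests introduced so far.

*Claim. Every cover of size at most $K$ is canonical.*

Fix a cell $Z$. By (i), each quota set is missed by at most one main vertex on each line of its slope, and so by at most $q$ main vertices. The total shortfall of the main vertices below their quota in $Z$ is therefore at most $2^bq\cdot b/2$.

If there is any shortfall, some main vertex misses a quota set, say of type $\gamma$. All $2^bbq$ helpers in $H_\gamma$ must then select a time in $Z$, which costs more than the entire shortfall. Hence the cover has at least $q^2r(Z)$ pairs with times in $Z$. Equality holds only if every main vertex meets its quota exactly and no helper selects a time in $Z$. Summing over the cells proves the claim.

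The claim remains valid when further tests satisfying Separation are added.

In a canonical set, define the *value* of a main vertex $v$ in block $B_j$ as $(X_v\cap B_j)-g_j$, a $(b/2)$-subset of $[b]$. Consider blocks $B_{j_1},\dots,B_{j_r}$ among $L-2$ consecutive blocks. The vertex $v$ has values $U_1,\dots,U_r$ in these blocks if and only if it misses the admissible set
$$\bigcup_i\big(B_{j_i}\setminus(g_{j_i}+U_i)\big).$$
Requiring this set of $v$ forbids exactly that tuple of values. We can therefore impose any relation on the values of one main vertex in $L-2$ consecutive blocks.

**Step 3: encoding the formula.** Choose $2L$ main vertices $w_0,\dots,w_{2L-1}$ as *selectors*. A main vertex is a *data vertex* if it lies on no line through a selector whose slope is a type. There are at least $q^2-2LCq\ge N/D$ data vertices.

Divide the blocks into $m$ consecutive rounds of $L-3$ blocks each. In a round, the first $L-4$ blocks are *data blocks* and the last is the *flag block*. The *flag* of a vertex is its value in the flag block.

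Fix a surjection from the set of values onto $\{0,1\}^\beta$. In each round, the data blocks of a data vertex then encode $D$ bits. Assign each variable of the formula its own bit position in a data vertex.

For every data vertex, impose that corresponding data blocks in consecutive rounds have equal values. Each such relation spans $L-2$ consecutive blocks. All rounds therefore encode the same assignment.

Fix distinct values $U^1,\dots,U^k$. Let $v_1,\dots,v_r$, with $r\le k$, be the distinct data vertices holding the variables of clause number $\ell$. Put $w=w_{\ell\bmod 2L}$, and let $B_j$ be the flag block of round $\ell$. Impose the following in this round.

1. The flag of $w$ is one of $U^1,\dots,U^r$.
2. For each $i$, if the bits of $v_i$ satisfy no literal of the clause, then the flag of $v_i$ is $U^i$.
3. For each $i$, the flags of $w$ and $v_i$ are not both $U^i$.

Conditions 1 and 2 are relations on a single vertex. Condition 3 is the single test $(w,v_i,B_j\setminus(g_j+U^i))$.

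We now verify Separation. A pair consisting of a selector and a data vertex is used only for condition 3, and at most once in any $2L$ consecutive rounds. Every other pair is used only for sets of one type.

**Correctness.** Suppose there is a cover of size at most $K$. It is canonical, passes all tests, and encodes one assignment. In each round the selector has some flag $U^i$. By condition 3, $v_i$ has a different flag. By condition 2, the clause is satisfied.

Conversely, encode a satisfying assignment in every round. For each clause, choose a vertex $v_i$ holding a true literal. Give $w$ the flag $U^i$, give $v_i$ any other flag, and give each remaining $v_{i'}$ the flag $U^{i'}$. Choose all unspecified values arbitrarily. The resulting canonical set passes every test. Every test has a main endpoint, so by (ii) this set is a cover of size $K$. ∎

### Proof of Theorem 3(b)

By SETH, there is a $k$ such that $k$-SAT has no algorithm with running time $O(2^{(1-\varepsilon/3)N})$.

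Since $\beta\ge b-\log_2(b+1)-1$, we can choose an even $b$ with $\binom b{b/2}\ge k$ and $\beta/(b+1)>1-\varepsilon/2$. As $\Delta\to\infty$, we have $D/\Delta\to\beta/(b+1)$. So $D\ge(1-\varepsilon/2)\Delta$ for all sufficiently large $\Delta$.

For such $\Delta$, the instances of Lemma 6 satisfy
$$(1-\varepsilon)n\Delta\le(1+o(1))\frac{1-\varepsilon}{1-\varepsilon/2}\,N\le(1-\varepsilon/2+o(1))N.$$
Their lifetime is polynomial in $N$. An algorithm with running time $2^{(1-\varepsilon)n\Delta}(nT)^{O(1)}$ would therefore contradict the choice of $k$. ∎

### Proof of Theorem 3(c)

By ETH, there is a $c_0>0$ such that neither 3-SAT on $N$ variables nor Vertex Cover on $N$ vertices can be solved in time $2^{c_0N}N^{O(1)}$. Put $c=c_0/40$.

For $\Delta\ge40$, apply Lemma 6 with $k=3$ and $b=4$. Then $D\ge2\Delta/5-8\ge\Delta/5$, so $n\Delta\le(5+o(1))N$, and the bound follows.

For $\Delta<40$, Vertex Cover is the special case in which every edge is active only at time $T=\Delta$, and $cn\Delta\le c_0n$. ∎

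## 7. What remains open

For $\Delta\ge3$ and unbounded lifetime, an additive gap of at most $1/2$ remains between $\rho(\Delta)$ and $(\Delta+3)/2$. Theorem 2 does not improve the known ratios for $d\le4$, and the second-order term of the optimal ratio in $d$ is undetermined.
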